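\documentclass[12pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{babel}
\begin{document}
\title{\textbf{Equivalence Principle and a Machian Lagrangian for MOND}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that MOND expresses a Machian difference between
gravitational and inertial mass, $m_{g}/m_{i}=\sqrt{1+g_{0}/g}$. We construct
a nonrelativistic dynamics which realizes this proposal for any number of
bodies. One matrix, built from the Newtonian accelerations that the bodies
exert on each other, generates all of their inertia and, optionally, a
correction to their attraction. The Lagrangian contains only relative
positions and velocities and has positive kinetic energy. It is local in time,
which Milgrom's theorem forbids when inertia belongs to each body separately.
It gives the above ratio, or the empirical radial acceleration relation, with
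constant $g_{0}$ on every circular test orbit around a point mass, and these
orbits are stable. We prove that compact composite bodies fall as point
masses despite their large internal accelerations, and we derive Einstein's
three Machian effects. A uniform Galactic field leaves an enhanced attraction
in wide binaries and induces no quadrupole in the Solar System.
\end{abstract}

For Mach, a body resists acceleration only because other bodies exist
\cite{mach}. Reissner and Schr\"odinger turned this idea into mechanics by
assigning kinetic energy to pairs of bodies \cite{schrodinger}, and related
models are due to Sciama, Treder, and Barbour and Bertotti
\cite{sciama,barbour}. In such models a mass induces inertia in inverse
proportion to its distance. Remote masses then dominate, and local inertia is
very nearly Newtonian. Einstein listed three effects by which a Machian theory
can be recognized \cite{einstein}. They may be put as follows:
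\begin{enumerate}
\item \emph{Bringing matter close to a body adds to its inertia.}
\item \emph{Accelerated matter drags nearby bodies along with it.}
\item \emph{Within a spinning shell there are a Coriolis force, which turns
bodies in the sense of the spin, and a centrifugal force.}
\end{enumerate}

The success of MOND \cite{mond,white} suggests looking for these effects at
accelerations below $g_{0}\approx1.2\times10^{-10}\,\mathrm{m/s^{2}}$.
Benedetto, Corda and Licata \cite{bcl,lcb} describe a circular orbit around a
mass $M$ by
\begin{equation}
m_{i}\frac{v^{2}}{r}=m_{g}g,\qquad\frac{m_{i}}{m_{g}}=u(y),\qquad
g=\frac{GM}{r^{2}},\qquad y=\frac{g}{g_{0}}.\label{eq:law}
\end{equation}
We treat both their function $u_{1}$ and the function $u_{2}$ which fits the
radial acceleration relation of galaxies \cite{rar}:
\begin{equation}
u_{1}=\sqrt{\frac{y}{1+y}},\qquad u_{2}=1-e^{-\sqrt{y}}.\label{eq:u}
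\end{equation}
Each gives $v^{4}\rightarrow GMg_{0}$ at large distances. In \cite{bcl} the
ratio is postulated and then attributed to a coupling $\lambda RL_{m}$ between
the Ricci scalar and the matter Lagrangian. However, $g_{0}$ is there defined
through an extra acceleration which is not computed. Outside matter the field
equations of that theory reduce to $R_{\mu\nu}=0$, so the extra force on a
test body, which is proportional to $\nabla R$, vanishes. A different dynamics
is needed for Eq. (\ref{eq:law}).

There are two known obstacles. First, the atoms of a star have $g\gg g_{0}$,
so a law applied atom by atom would give the star a Newtonian orbit.
Bekenstein and Milgrom overcame this for modified gravity \cite{aqual}.
Second, Milgrom proved that a Galilei-invariant kinetic action which depends
only on the trajectory of one body and on $g_{0}$, and which has the Newtonian
and MOND limits, must be nonlocal in time \cite{m94}. His many-body models
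\cite{m22} treat composite bodies correctly and have a weak Galactic effect on
the planets, but they are nonlocal, do not come from an action, and leave the
initial value problem open. Local Lagrangians have been written for one
particle in a given field \cite{local}. Urue\~na Palomo has developed Machian
readings of MOND, including the use of a scalar sum of inverse-square
contributions, without a many-body Lagrangian \cite{uruena}. Most recently,
Milgrom has studied theories which modify both inertia and gravity
\cite{m26}. He notes that the two modifications lack a common origin, and that
universal free fall of composite bodies must still be checked. The
construction below supplies both. To our knowledge it is the first many-body
Lagrangian for MOND that is local in time and has inertia of wholly Machian
origin.

Consider an isolated system of masses $m_{a}$, with positions
$\mathbf{x}_{a}$, velocities $\mathbf{v}_{a}$ and mutual distances $r_{ab}$.
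For lists $\phi=(\phi_{1},\dots,\phi_{N})$ we use the scalar product
$\langle\phi,\psi\rangle=\sum m_{a}\phi_{a}\psi_{a}$, and we treat lists of
vectors component by component. The main step is to replace the number $y$ by
the matrix $A$ defined by
\begin{equation}
(A\phi)_{a}=\sum_{b\neq a}\frac{Gm_{b}}{g_{0}r_{ab}^{2}}\,(\phi_{a}-\phi_{b}).
\label{eq:A}
\end{equation}
This is a weighted graph Laplacian. It is self-adjoint and annihilates
constant lists. If the system has mass $M$ and diameter $\ell$, then for
$\sum m_{a}\phi_{a}=0$ one has
\begin{equation}
\langle\phi,A\phi\rangle=\sum_{a<b}\frac{Gm_{a}m_{b}}{g_{0}r_{ab}^{2}}
(\phi_{a}-\phi_{b})^{2}\geq\frac{GM}{g_{0}\ell^{2}}\langle\phi,\phi\rangle.
\label{eq:gap}
\end{equation}
Thus $A$ assigns an acceleration to each mode of relative motion. The same
atom can take part in a mode of high acceleration and in one of low
acceleration.

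Call a function $f$ \emph{admissible} if
\begin{equation}
1-f(y)=\int_{0}^{\infty}e^{-\tau y}\,d\sigma(\tau)\label{eq:adm}
\end{equation}
for a probability measure $\sigma$ on $\tau>0$. Such a function increases from
$0$ to $1$. It defines the \emph{mutual masses}
\begin{equation}
m_{ab}^{f}=m_{a}\left[1-f(A)\right]_{ab},\qquad m_{ab}^{f}=m_{ba}^{f}>0,\qquad
\sum_{b}m_{ab}^{f}=m_{a}.\label{eq:mutual}
\end{equation}
The symmetry follows from self-adjointness and the sum rule from $f(0)=0$.
Positivity holds because $-A$ plus a large multiple of the identity has
positive entries, and hence so has $e^{-\tau A}$. With two admissible
functions $f$ and $k$, the Lagrangian is
\begin{equation}
L=\frac{1}{2}\sum_{a<b}m_{ab}^{f}|\mathbf{v}_{a}-\mathbf{v}_{b}|^{2}
+\sum_{a<b}\frac{Gm_{a}m_{b}}{r_{ab}}
+\frac{\theta}{\alpha}\sqrt{Gg_{0}}\sum_{a,b}\sqrt{m_{a}m_{b}m_{ab}^{k}}.
\label{eq:L}
\end{equation}
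The last sum includes $a=b$. It is chosen to equal $M^{3/2}$ for a compact
isolated group of mass $M$, the dependence found in Milgrom's virial relation
\cite{m14}. For $\theta=0$ gravity is Newtonian and only inertia is changed.
Nongravitational potentials can be added as usual. For either function $u$ in
Eq. (\ref{eq:u}) we take
\begin{equation}
\begin{gathered}
w=u^{\alpha},\qquad k=w^{2},\qquad s=2\sqrt{y}\,u',\\
h=u+\theta sw(2-w),\qquad f(y)=\int_{0}^{1}h(y/t)\,dt.
\end{gathered}\label{eq:functions}
\end{equation}
Here $0<\alpha\leq1/2$, with $0\leq\theta\leq1/3$ for $u_{1}$ and
$0\leq\theta\leq1$ for $u_{2}$. Writing $f=y\int_{y}^{\infty}h(z)z^{-2}dz$
shows that $f-yf'=h$.

Let us verify that these functions are admissible. By Bernstein's theorem, a
function with limits $0$ and $1$ has the form (\ref{eq:adm}) exactly when
$1-f$ is completely monotone, that is, when $(-1)^{n}(1-f)^{(n)}\geq0$ for all
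$n$. Complete monotonicity is preserved by sums and products, and
admissibility by powers with exponent in $(0,1]$ \cite{bernstein}. One finds
$s=(1+y)^{-3/2}$ for $u_{1}$ and $s=e^{-\sqrt{y}}$ for $u_{2}$. Hence $s$ and
$u'$ are completely monotone, and $u$, $w$, $k$ are admissible. Next,
\begin{equation}
1-h=(1-u-\theta s)+\theta s(1-w)^{2},
\end{equation}
whose last term is completely monotone. For $u_{2}$ the first term is
$(1-\theta)e^{-\sqrt{y}}$. For $u_{1}$ it vanishes at infinity, and minus its
derivative is
\begin{equation}
\frac{1}{2(1+y)^{3/2}}\left(\frac{1}{\sqrt{y}}-\frac{3\theta}{1+y}\right)
=\frac{1}{2(1+y)^{3/2}}\int_{0}^{\infty}e^{-\tau y}
\left(\frac{1}{\sqrt{\pi\tau}}-3\theta e^{-\tau}\right)d\tau.
\end{equation}
The integrand is positive since $e^{2\tau}>\pi\tau$. Thus $h$ is admissible,
and so is its average $f$. We shall also need complex arguments. For
$\mathrm{Re}\,z>0$, Eq. (\ref{eq:adm}) shows that $f$ and $k$ are analytic and
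that $\mathrm{Re}\,f(z)\geq f(\mathrm{Re}\,z)$. The explicit formulas show that
$1-f$ and $1-k$ are $O(1/|z|)$ there.

The general properties of the theory now follow. The Lagrangian is unchanged
by any time-dependent translation of all the bodies, and in particular by
Galilei boosts. A solitary body has no inertia. The kinetic energy is
$T=\frac{1}{2}\langle\mathbf{v},f(A)\mathbf{v}\rangle$, which by
Eq. (\ref{eq:gap}) is positive definite in the relative velocities. Since $L$
is analytic away from collisions, the relative positions and velocities at one
instant determine a unique local solution. Energy and angular momentum are
conserved, and the total momentum vanishes identically. Rotation can also be
made relative by the method of \cite{barbour}, which selects the solutions
with zero total angular momentum. Milgrom's theorem does not apply, because
the kinetic energy of a body involves the other bodies.

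Both limits of MOND are present. As $g_{0}\rightarrow0$, one has
$m_{ab}^{f}\rightarrow m_{a}m_{b}/M$ and the last term of Eq. (\ref{eq:L})
disappears. This is Newtonian mechanics in the centre of mass frame. As
$g_{0}\rightarrow\infty$ at fixed $Gg_{0}$, the matrix $A$ falls as
$g_{0}^{-2}$, and
\begin{equation}
f\simeq2\sqrt{y}\quad(\theta=0);\qquad
f\simeq\frac{4\theta}{2-\alpha}\,y^{\alpha/2},\quad k\simeq y^{\alpha}
\quad(\theta>0).\label{eq:deep}
\end{equation}
For $\theta=0$ both terms of $L$ become homogeneous of degree $-1$ in the
distances. For $\theta>0$ the leading nonconstant terms are $T$ and the part of
the last sum with $a\neq b$, and both have degree $-\alpha$. In either case the
limiting equations contain only $Gg_{0}$ and are invariant under a common
rescaling of lengths and times, which is the defining property of the deep-MOND
regime \cite{white}.

We can now derive Eq. (\ref{eq:law}). Take two bodies with separation
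$\mathbf{r}$, total mass $M$ and reduced mass $m_{r}$. The eigenvalues of $A$
are $0$ and $y=GM/(g_{0}r^{2})$, so that $m_{12}^{f}=m_{r}f(y)$ and
\begin{gather}
L=\frac{1}{2}m_{r}f(y)\dot{\mathbf{r}}^{2}+\frac{Gm_{1}m_{2}}{r}
+\frac{\theta}{\alpha}\sqrt{Gg_{0}}\,W\bigl(1,k(y)\bigr),\\
W(q,\delta)\equiv2m_{r}\sqrt{M\delta}
+\sum_{a=1,2}m_{a}\sqrt{m_{a}q-m_{r}\delta}.\label{eq:W}
\end{gather}
For small $m_{1}$ one has
$W(1,k)=m_{2}^{3/2}+m_{r}\sqrt{M}(2\sqrt{k}-k/2)+O(m_{1}^{3/2})$. Dropping the
constant, a test body has
\begin{equation}
\frac{L}{m_{r}}=\frac{1}{2}f\dot{\mathbf{r}}^{2}-\Phi,\qquad
-\Phi=\frac{GM}{r}+\frac{\theta}{\alpha}\sqrt{GMg_{0}}
\left(2w-\frac{w^{2}}{2}\right).\label{eq:test}
\end{equation}
For $\theta=0$ this is exact at every mass ratio. Using $r\,dy/dr=-2y$ and
$\sqrt{GMg_{0}}/r=g/\sqrt{y}$, the radial equation on a circular orbit is
\begin{equation}
(f-yf')\frac{v^{2}}{r}=g\left[1+\frac{\theta sw(2-w)}{u}\right],
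\qquad\text{that is,}\qquad h\,\frac{v^{2}}{r}=\frac{h}{u}\,g.
\label{eq:circular}
\end{equation}
This is Eq. (\ref{eq:law}) with $m_{i}=m_{r}h$ and $m_{g}=m_{r}h/u$. For
$u=u_{1}$ one obtains
\begin{equation}
\frac{m_{g}}{m_{i}}=\sqrt{\frac{g+g_{0}}{g}},\qquad
v^{4}=\left(\frac{GM}{r}\right)^{2}+GMg_{0}
\end{equation}
at all radii, with the same $g_{0}$ for every source.

All these orbits are stable. A circular orbit has specific angular momentum
$J_{c}=frv$, so $J_{c}^{2}=GMrf^{2}/u$. The radial derivative of the effective
potential $J^{2}/(2fr^{2})+\Phi$ is $h(J_{c}^{2}-J^{2})/(f^{2}r^{3})$. It
therefore suffices to show that $J_{c}$ increases with $r$. Let a hat denote
the logarithmic derivative with respect to $y$. Both
$\hat{u}_{1}=1/[2(1+y)]$ and $\hat{u}_{2}=\sqrt{y}/[2(e^{\sqrt{y}}-1)]$
decrease from $1/2$. The ratio $h/u=1+\theta s(2-w)u^{\alpha-1}$ does not
increase, so $\hat{h}\leq\hat{u}$. By Eq. (\ref{eq:functions}), $\hat{f}(y)$
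is a weighted mean of $\hat{h}$ at arguments larger than $y$. Hence
$\hat{f}<\hat{u}<1/2$ and
\begin{equation}
\frac{d\ln J_{c}^{2}}{d\ln r}=1-4\hat{f}+2\hat{u}>0.
\end{equation}

The escape speed explains why the last term of Eq. (\ref{eq:L}) is useful. The
effective potential vanishes at infinity and has no maximum, so
$v_{esc}^{2}=-2\Phi/f$. For $\theta=0$ this gives
$v_{esc}^{2}/v^{2}=2(1-\hat{f})<2$, whereas near the Sun the observed
$v_{esc}/v$ is about $2.3$ \cite{escape}. The difficulty is not special to our
construction. In any isotropic Lagrangian with a quadratic kinetic term and the
Newtonian potential, Eq. (\ref{eq:law}) requires the tangential inertia to
satisfy $d(r^{2}f)/dr=2ru$, and our $f$ is the only solution bounded at small
$r$. For $\theta>0$ the restriction disappears. Equation (\ref{eq:deep}) gives
$v_{esc}^{2}/v^{2}\rightarrow(2-\alpha)/\alpha$ at large distances, and at
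any fixed radius the ratio grows without bound as $\alpha\rightarrow0$. The
circular speeds are unchanged. The exponent $\alpha$ is the scaling dimension
which labels the mixed theories of \cite{m26}.

We turn to Einstein's effects. The equations of motion have the form
\begin{equation}
\Bigl(\sum_{b\neq a}m_{ab}^{f}\Bigr)\ddot{\mathbf{x}}_{a}
=\sum_{b\neq a}m_{ab}^{f}\ddot{\mathbf{x}}_{b}+\mathbf{F}_{a},
\end{equation}
where $\mathbf{F}_{a}$ contains no accelerations. Since $m_{ab}^{f}>0$, the
second effect holds in every configuration. The inertia on the left is
$m_{a}[f(A)]_{aa}$. For a test body, labelled $0$, the matrix $A$ becomes block
triangular as $m_{0}\rightarrow0$. Its inertia is therefore
\begin{equation}
m_{0}f(S),\qquad S=\sum_{b}c_{b},\qquad c_{b}=\frac{Gm_{b}}{g_{0}r_{0b}^{2}}.
\end{equation}
It increases whenever a mass is added or brought closer, which is the first
effect.

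For the third effect, put the test body inside a uniform shell of mass $M$ and
radius $\rho$, with $\mathbf{v}_{b}=\boldsymbol{\omega}\times\mathbf{x}_{b}$.
Two points of the shell at an angle $\chi$ have
$r_{ab}^{2}=2\rho^{2}(1-\cos\chi)$. By Eq. (\ref{eq:A}), the velocities then
form an eigenvector of the shell's own operator, with eigenvalue
$y_{s}=GM/(2g_{0}\rho^{2})$. For $z>0$ the quantity
$\langle\mathbf{v},(A+z)^{-1}\mathbf{v}\rangle$ is the maximum over $\phi$ of
$2\langle\phi,\mathbf{v}\rangle-\langle\phi,(A+z)\phi\rangle$. To first order
in $m_{0}$ one may keep $\phi_{b}=\mathbf{v}_{b}/(y_{s}+z)$ on the shell.
Maximizing over $\phi_{0}$ gives the contribution of the test body,
\begin{equation}
\frac{m_{0}}{S+z}\left|\mathbf{v}_{0}+\frac{\mathbf{B}}{y_{s}+z}\right|^{2}
-\frac{m_{0}C}{(y_{s}+z)^{2}},\qquad
\mathbf{B}=\sum c_{b}\mathbf{v}_{b},\quad C=\sum c_{b}v_{b}^{2}.
\end{equation}
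Cauchy's formula replaces the function $1/(y+z)$ by $f(y)$. In terms of
divided differences, the test body adds to $T$ the amount $T_{0}$ given by
\begin{equation}
\frac{2T_{0}}{m_{0}}=f(S)v_{0}^{2}-2f[S,y_{s}]\,\mathbf{v}_{0}\cdot\mathbf{B}
+f[S,y_{s},y_{s}]B^{2}+f'(y_{s})C.
\end{equation}
At a position $\mathbf{x}$ near the centre, expanding $r_{0b}^{-2}$ and
averaging over the shell gives $S\simeq2y_{s}$,
$\mathbf{B}\simeq\frac{4}{3}y_{s}\boldsymbol{\omega}\times\mathbf{x}$ and
$C\simeq2y_{s}\omega^{2}(\frac{2}{3}\rho^{2}+\frac{2}{5}x_{\perp}^{2}
-\frac{2}{15}x_{\parallel}^{2})$, where the components refer to the spin axis.
With $\Delta=f(2y_{s})-f(y_{s})>0$, the leading nonconstant terms of
$T_{0}/m_{0}$ due to the rotation are
\begin{equation}
-\frac{4}{3}\Delta\,\mathbf{v}_{0}\cdot(\boldsymbol{\omega}\times\mathbf{x})
+\frac{8}{9}\left[\Delta-\frac{11}{20}y_{s}f'(y_{s})\right]\omega^{2}x_{\perp}^{2}
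-\frac{2}{15}y_{s}f'(y_{s})\,\omega^{2}x_{\parallel}^{2}.
\end{equation}
The first term gives the Coriolis force
$\frac{8}{3}m_{0}\Delta\,\boldsymbol{\omega}\times\mathbf{v}_{0}$, which always
has Einstein's sign. The second is centrifugal for small $y_{s}$, because there
$f\propto y^{p}$ with $p>0$ and
$\Delta/(y_{s}f')\rightarrow(2^{p}-1)/p>\ln2>11/20$. The third is an axial
force like the one found by Thirring in general relativity \cite{thirring}.

Although $m_{g}\neq m_{i}$, free fall remains universal, in the following
precise sense. \emph{Let a group of given masses, held together by any internal
potential, keep a diameter at most $d$ and internal momenta $O(1/d)$ during a
fixed time interval. Replace it by a point with the same total mass $m$, the
same initial centre of mass $\mathbf{X}$ and the same initial momentum, and
assume that this reduced system has no collision in the interval. Then, as
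$d\rightarrow0$, the relative motion of $\mathbf{X}$ and the other bodies
differs from that of the reduced system by $O(d^{2})$.} The momentum condition
is mild, since gravitational binding produces momenta of order $d^{-1/2}$.

To prove this, restrict $A$ to lists of zero mean and split these into two
orthogonal spaces. The space $E$ consists of the lists which are constant on
the group, and it is the space of the reduced system, whose matrix we call
$\bar{A}$. The space $I$ consists of the lists which vanish outside the group.
The pairs inside the group contribute to $A$ a matrix $K$ which vanishes on
$E$. By Eq. (\ref{eq:gap}), $K\geq Gm/(g_{0}d^{2})$ on $I$. For $a$ inside and
$b$ outside the group, expand $r_{ab}^{-2}$ about $\mathbf{X}$. The identities
$\sum m_{a}(\mathbf{x}_{a}-\mathbf{X})=0$ and, for $\psi$ in $I$,
$\sum m_{a}\psi_{a}=0$ give in operator norm
\begin{equation}
A_{EE}=\bar{A}+O(d^{2}),\qquad A_{IE}=O(d),\qquad0\leq A_{II}-K=O(1).
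\label{eq:blocks}
\end{equation}
Let $F$ be either $1/f-1$ or $1-k$, and let $2z_{0}>0$ be a lower bound for the
spectra of $A$ and $\bar{A}$, as provided by Eq. (\ref{eq:gap}). Since $F$ is
analytic and $O(1/|z|)$ for $\mathrm{Re}\,z\geq z_{0}$,
\begin{equation}
F(A)=\frac{1}{2\pi i}\int_{z_{0}+i\infty}^{z_{0}-i\infty}F(z)\,\mathcal{G}\,dz,
\qquad\mathcal{G}=(z-A)^{-1},\qquad\|\mathcal{G}\|\leq\frac{1}{|z|}.
\label{eq:cauchy}
\end{equation}
On this line $\mathcal{R}=(z-A_{II})^{-1}$ is $O(d^{2})$, and block inversion
gives
\begin{equation}
\begin{gathered}
\mathcal{G}_{EE}-(z-\bar{A})^{-1}=\mathcal{G}_{EE}
\left(A_{EE}-\bar{A}+A_{EI}\mathcal{R}A_{IE}\right)(z-\bar{A})^{-1},\\
\mathcal{G}_{IE}=\mathcal{R}A_{IE}\mathcal{G}_{EE},\qquad
\mathcal{G}_{II}-\mathcal{R}=\mathcal{R}A_{IE}\mathcal{G}_{EE}A_{EI}\mathcal{R}.
\end{gathered}
\end{equation}
These three expressions are $O(d^{2}/|z|^{2})$, $O(d^{3}/|z|)$ and
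$O(d^{6}/|z|)$. To compare $F(A_{II})$ with $F(K)$, move the line to
$\mathrm{Re}\,z=Gm/(2g_{0}d^{2})$. Their resolvents differ there by
$O(|z|^{-2})$, so the integral is $O(d^{4})$. Altogether,
\begin{equation}
F(A)_{EE}=F(\bar{A})+O(d^{2}),\quad F(A)_{IE}=O(d^{3}),\quad
F(A)_{II}=F(K)+O(d^{4}).\label{eq:F}
\end{equation}
These bounds do not depend on the number or arrangement of the constituents.
They also hold after differentiation with respect to $\mathbf{X}$ and the
outside positions. Indeed $K$ does not depend on these variables,
Eq. (\ref{eq:blocks}) can be differentiated, and differentiating a resolvent
only inserts a bounded factor and another resolvent.

Now put $\boldsymbol{\pi}_{a}=\mathbf{p}_{a}/m_{a}$, where $\mathbf{p}_{a}$ is
the canonical momentum. The splitting of positions and of $\boldsymbol{\pi}$
along $E$ and $I$ is canonical, and
$T=\frac{1}{2}\langle\boldsymbol{\pi},f(A)^{-1}\boldsymbol{\pi}\rangle$. By
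Eq. (\ref{eq:F}), $T$ is the kinetic energy of the reduced system, plus a
function of the internal variables alone, plus
\begin{equation}
O\left(d^{2}+d^{3}\|\boldsymbol{\pi}_{I}\|+d^{4}\|\boldsymbol{\pi}_{I}\|^{2}
\right)=O(d^{2}).
\end{equation}
The Newtonian potential splits in the same way. The last sum in
Eq. (\ref{eq:L}) is $\sum m_{a}m_{b}\sqrt{P_{ab}}$, where
$P_{ab}=m_{ab}^{k}/(m_{a}m_{b})$ is the kernel of $1-k(A)$ for our scalar
product. Since $1-k(K)=O(d^{2})$ on $I$, Eq. (\ref{eq:F}) shows that each
$P_{ab}$ is within $O(d^{2})$ of the corresponding positive value in the
reduced system. Summing over the members of the group thus gives the reduced
sum up to $O(d^{2})$. The derivatives with respect to the reduced variables
obey the same estimates. Hamilton's equations for these variables are therefore
those of the reduced system with errors $O(d^{2})$, and Gronwall's inequality
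completes the proof. A star thus follows the MOND orbit of a point mass.

The same splitting covers a distant body orbiting an extended galaxy. Take the
galaxy as the group, fix its internal state, and let the distance $r$ grow.
Then $E$ is one-dimensional, $A_{EE}=y[1+O(r^{-2})]$, $A_{IE}=O(r^{-3})$ and
$A_{II}=K+O(r^{-2})$. Hence $A$ has one isolated small eigenvalue
$y[1+O(r^{-2})]$, whose eigenvector lies in $E$ up to $O(r^{-3})$. The kernel
between the body and any member of the galaxy is $k(y)[1+O(r^{-2})]/M$, and
the other $P_{ab}$ differ from their positive limits by $O(r^{-2\alpha})$. The
Lagrangian of the relative motion is therefore Eq. (\ref{eq:test}) up to
$O(r^{-2}+\theta r^{-2\alpha})$. This error is negligible beside the leading
terms, so the asymptotic law $v^{4}=GMg_{0}$ is independent of the shape of the
galaxy.

Finally, consider a binary of mass $M$ in the field of the Galaxy. We model the
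latter as a point mass $M_{G}$ at distance $D$ in the direction $\mathbf{n}$,
with relative speed $V$, and set $y_{e}=G(M_{G}+M)/(g_{0}D^{2})$. A uniform
field is the limit $D\rightarrow\infty$ at fixed $y_{e}$, with $V^{2}=O(D)$.
Both $E$ and $I$ are now one-dimensional, and
\begin{equation}
\begin{gathered}
A_{EE}=y_{e}\left[1+\frac{m_{r}}{M}\,
\frac{4(\mathbf{n}\cdot\mathbf{r})^{2}-r^{2}}{D^{2}}+O(D^{-3})\right],\\
A_{IE}=O(D^{-1}),\qquad A_{II}=y+y_{e}+O(D^{-1}).
\end{gathered}\label{eq:external}
\end{equation}
The kinetic energy separates up to terms $O(V^{2}/D^{2}+V/D+1/D)$, which vanish
in the limit. In the last sum of Eq. (\ref{eq:L}), the terms involving the
Galaxy are determined by
\begin{equation}
\begin{gathered}
(M_{G}+M)P_{aG}=k(y_{e})+\epsilon_{a}+O(D^{-2}),\\
(M_{G}+M)P_{GG}=1+\frac{M}{M_{G}}\left[1-k(y_{e})+O(D^{-2})\right],
\end{gathered}
\end{equation}
where $\epsilon=O(D^{-1})$ lies in $I$. Since $\sum m_{a}\epsilon_{a}=0$, these
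terms differ from those of the reduced system by
$O(\sqrt{M_{G}}/D^{2})=O(1/D)$. Within the binary,
$m_{12}^{k}\rightarrow m_{r}\delta$ and
$m_{aa}^{k}\rightarrow m_{a}q-m_{r}\delta$, with $q=1-k(y_{e})$ and
$\delta=k(y+y_{e})-k(y_{e})$. The internal Lagrangian is thus
\begin{equation}
L_{bin}=\frac{1}{2}m_{r}f(y+y_{e})\dot{\mathbf{r}}^{2}+\frac{Gm_{1}m_{2}}{r}
+\frac{\theta}{\alpha}\sqrt{Gg_{0}}\,W(q,\delta)\label{eq:binary}
\end{equation}
for all masses and separations. It depends on $y_{e}$, so the strong
Equivalence Principle is violated. It does not depend on $\mathbf{n}$, so a
uniform field produces no quadrupole.

This matters because Cassini data limit an anomalous potential
$-\frac{1}{2}Q_{2}[(\mathbf{n}\cdot\mathbf{r})^{2}-r^{2}/3]$ to
$Q_{2}=(3\pm3)\times10^{-27}\,\mathrm{s^{-2}}$ \cite{hees}, in conflict with
the standard modified-gravity versions of MOND based on $u_{2}$ \cite{desmond}.
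At finite $D$, and to leading order for $y\gg1$, our static quadrupole comes
from using $A_{EE}$ as the argument of $f$ and $w$ in Eq. (\ref{eq:test}) for
the Galactic orbit of the Sun. On a circular orbit, Eq. (\ref{eq:circular})
shows that the derivatives of these two terms with respect to $\ln y_{e}$ are
$\frac{1}{2}(f-h)V^{2}$ and $\frac{1}{2}(h-u)V^{2}$. With
$V=230\,\mathrm{km/s}$ and $D=8.2\,\mathrm{kpc}$, Eq. (\ref{eq:external}) gives
\begin{equation}
Q_{2}=4\left[f(y_{e})-u(y_{e})\right]\frac{V^{2}}{D^{2}}
<4\times10^{-30}\,\mathrm{s^{-2}}.
\end{equation}
This is no larger in order of magnitude than the ordinary Galactic tide. For
$u_{2}$ the isotropic corrections in Eq. (\ref{eq:binary}) are exponentially
small in $\sqrt{y}$, which is about $700$ at Saturn. By contrast, $u_{1}$
leaves an excess acceleration $g_{0}/2$, which planetary data exclude
\cite{sereno}. The function $u_{2}$ is therefore the one to use.

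For a wide binary with $y\ll y_{e}$ one has $\delta\simeq k'(y_{e})y$.
Equation (\ref{eq:binary}) then becomes a Kepler problem in which $G$ is
multiplied by
\begin{equation}
\gamma=\frac{1+2(\theta/\alpha)\sqrt{k'(y_{e})}}{f(y_{e})}>1,
\end{equation}
for every mass ratio and orientation. As an illustration take $u_{2}$ and
$y_{e}=1$. For $\theta=0$ one finds $\gamma=1/[1-E_{1}(1)]\simeq1.28$, where
$E_{1}$ is the exponential integral. For $\alpha=1/2$ and $\theta=1/3$ the
numerator alone is $1.57$. The value near $1.4$ reported by Chae \cite{chae} is
thus attained within the family. It is not a unique prediction, and the
observation itself is disputed \cite{cookson}.

Several questions remain open. The theory is nonrelativistic and does not
address lensing. The function $u$ and the constant $g_{0}$ are inputs. The sum
in Eq. (\ref{eq:A}) diverges in an infinite homogeneous universe, so the cosmic
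background, which \cite{bcl} regards as the source of $g_{0}$, must be left out
of it. Inside a disc the theory does not reduce to the algebraic law
(\ref{eq:law}), and we have not shown that one pair $(\theta,\alpha)$ fits
rotation curves, escape speeds and binaries together. Also, since the inertia of
a pair varies with its separation, close encounters deflect stars even at high
speed. The resulting relaxation has not been computed and could be a severe
constraint.

In summary, the Machian mass ratio of \cite{bcl} follows, with a constant
$g_{0}$, from the many-body Lagrangian (\ref{eq:L}), which is local in time and
has positive kinetic energy. One matrix governs the changes to both inertia and
gravity. The resulting mechanics has the Newtonian and deep-MOND limits, stable
circular orbits and Einstein's three effects. Compact bodies fall universally.
The strong Equivalence Principle is violated isotropically in a uniform field,
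so an anomaly in wide binaries is compatible with the absence of a Solar System
quadrupole.

\end{document}
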